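\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\re{\operatorname{Re}}
\def\area{\operatorname{area}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\eps{\varepsilon}
\def\Proof{\noindent{\bf Proof}\par}
\def\qed{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\begin{center}
{\bf\Large Fixed Points, Connectedness and Area\\[1mm]
in the Dynamics of the Riemann Zeta Function}

\bigskip
MSC-class Primary 37F10, 11M06, 30D05

Claude. Autonomous unpublished manuscript

\bigskip
{\bf\large Abstract}
\end{center}

We prove that the Riemann zeta function has exactly one non-repelling
fixed point in the complex plane, that its Julia set is connected, and
that its Fatou components are bounded and simply connected. The area of
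the Fatou set in $|s|\le r$ is asymptotic to $\kappa r$, where $\kappa$ is
expressed through a random Euler product. For generic $a$, the map
$\zeta(s)+a$ has infinitely many attracting cycles of every period at
least two. Woon's two conjectures on this family are disproved.

\section{Introduction and Background}

Woon \cite{W} pictured the Julia and Mandelbrot sets of $\zeta(s)+a$. His
fixed point theorem finds, on the real line, one attractor
$\alpha=-0.2959\ldots$ and infinitely many repellors. He also inferred
that the Julia set of $\zeta$ is connected, on the assumption that the
Julia--Fatou theorem for quadratic polynomials carries over to this family.

King \cite{K} and Brent \cite{B1,B2} have since made extensive numerical
studies. Li and Steuding \cite{LS} showed that the Nevanlinna counting
function of the fixed points is $\pi^{-1}r\log r+O(r)$, and Kawahira
\cite{Ka} restated the Riemann hypothesis through the fixed points of
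auxiliary functions. We know of no earlier proof that classifies the
complex fixed points of $\zeta$, or that settles the connectedness or area
of its Julia set. One obstacle is that the critical values of $\zeta$ are
dense in $\C$, so the theory of maps with a bounded singular set does not
apply.

Theorem \ref{t:fix} extends Woon's fixed point theorem to the whole plane.
Theorem \ref{t:top} proves connectedness, together with a bound on the size
of every Fatou component. Theorem \ref{t:area} gives the asymptotic area of
the Fatou set, and shows that the Julia set has density one in the plane.
Theorems \ref{t:new} and \ref{t:conj} treat the family $\zeta(s)+a$. The
second of them also shows that the assumption behind Woon's inference is
false.

All the results are unconditional, and the numerical inequalities can be
checked by hand. We use basic facts on $\zeta$ from \cite{T} and on
iteration from \cite{Be}. Two theorems on value distribution are quoted in
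the Appendix.

\section{Fixed Points of the Riemann Zeta Function}

\begin{definition}[Iterates and Fixed Points]
Write $s=\sigma+it$, and let $\zeta_n$ be the $n$-th iterate of $\zeta$. A
fixed point is an attractor or a repellor according as the derivative there
has modulus less than or greater than $1$.
\end{definition}

We put $\psi=\Gamma'/\Gamma$ and use the functional equation in the form
\begin{equation}\label{e:fe}
\zeta(s)=A(s)\sin\frac{\pi s}2,\qquad
A(s)=2(2\pi)^{s-1}\Gamma(1-s)\zeta(1-s).
\end{equation}

\begin{lemma}[Asymptotics in the Two Half-Planes]\label{l:asy}\quad\\
{\rm(i)} Fix $\eps>0$. If $\sigma\le-2$ and $\dist(s,2\Z)\ge\eps$, then
\[
\frac{\zeta'}{\zeta}(s)=-\log|s|+O_\eps(1),\qquad
\log|\zeta(s)|=(\tfrac12-\sigma)\bigl(\log|s|+O_\eps(1)\bigr).
\]
{\rm(ii)} As $\sigma\to+\infty$, uniformly in $t$, we have
$\zeta(s)-1\sim2^{-s}$, $\zeta_2(s)\sim2^s$ and
$\zeta_2'(s)/\zeta_2(s)\to\log2$.
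\end{lemma}

\Proof
The first formula follows from (\ref{e:fe}), since $\cot(\pi s/2)$ is
bounded and $\psi(1-s)=\log|s|+O(1)$. For the second, put $w=1-s=u+iv$. Then
\[
\log|\Gamma(w)|=(u-\tfrac12)\log|w|-v\arg w+O(u),\qquad
\log\Bigl|\sin\frac{\pi s}2\Bigr|=\frac{\pi|v|}2+O_\eps(1),
\]
and $0\le|v|(\pi/2-|\arg w|)\le u$. Part (ii) follows from the Dirichlet
series, the expansion $\zeta(1+h)=1/h+O(1)$, and Cauchy's estimate for
$\log(2^{-s}\zeta_2(s))$.
\qed

\begin{lemma}[Expansion on $(1,\infty)$]\label{l:real}
The function $\varphi(u)=\log(\zeta(1+e^u)-1)$ satisfies $\varphi'(u)<-1$
for all real $u$. Hence $\zeta$ has a single fixed point $\alpha_+$ in
$(1,\infty)$, it is a repellor, and every other orbit in $(1,\infty)$ is
unbounded.
\end{lemma}

\Proof
Let $q(y)=y(\zeta(1+y)-1)$, so that $\varphi(u)=\log q(e^u)-u$. We need
$q'(y)<0$ for $y>0$. Now $q'(y)=\sum_{n\ge2}f(n)$, where
\[
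f(x)=(1-y\log x)x^{-1-y}=\frac{d}{dx}\bigl(x^{-y}\log x\bigr).
\]
Put $v=y\log2$. If $v\ge1$, then $f(2)\le0$ and the other terms are
negative. Suppose $v<1$. The function $f$ decreases to its minimum
$-\frac{y}{1+y}e^{-2-1/y}>-e^{-2}$ and then increases to $0$. Therefore
\[
\sum_{n\ge3}f(n)-\int_2^\infty f(x)\,dx=\int_2^\infty\{x\}f'(x)\,dx<e^{-2}.
\]
Since $e^v\le1+2v$, this gives
\[
q'(y)<e^{-2}-e^{-v}\bigl(\log2-\tfrac12+\tfrac v2\bigr)<0.136-0.193<0.
\]

So $\varphi$ has a unique fixed point, and every other orbit moves away
from it on alternate sides. Such an orbit leaves every compact interval,
because $|\varphi'|$ is bounded away from $1$ on compact intervals.
\qed

\begin{theorem}[Classification of All Fixed Points]\label{t:fix}
The only fixed points of $\zeta$ with $\sigma\ge-1/2$ are $\alpha_+$ and an
attractor $\alpha\in(-1/2,0)$. Every fixed point of $\zeta$ in $\C$ other
than $\alpha$ is a repellor.
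\end{theorem}

\Proof
By symmetry we may take $t\ge0$. For $s=-x+it$ with $x\ge1/2$, put
\[
P(x)=\sqrt{2\cosh\pi t}\;(2\pi)^{-1-x}|\Gamma(1+x+it)|,\qquad
L(x)=-\frac{\zeta'}{\zeta}(1+x),
\]
\[
b(x)=\frac{P'(x)}{P(x)}=\re\psi(1+x+it)-\log2\pi .
\]
By (\ref{e:fe}) and the reflection formula for $\Gamma$,
\begin{equation}\label{e:P}
|\zeta(s)|=P(x)\Bigl(1-\frac{\cos\pi x}{\cosh\pi t}\Bigr)^{1/2}|\zeta(1-s)|,
\qquad P(\tfrac12)=\frac{|\frac12+it|}{2\pi}.
\end{equation}
The function $\psi'$ is bounded on $\re w\ge1/2$, and
$\re\psi'(\frac12+it)=\pi^2/(2\cosh^2\pi t)$. Thus $\re\psi'>0$ on that
half-plane, and $b$ is increasing. Also
\begin{equation}\label{e:b}
b(x)\ge\psi(1+x)-\log2\pi>\log\frac{x+1/2}{2\pi}.
\end{equation}
The function $L$ decreases and bounds $|\zeta'(1-s)/\zeta(1-s)|$. From
$L(x)\le\sum n^{-1-x}\log n$ we get $L(2)<1/4$ and $L(8)<0.002$. We also
use $\zeta(3/2)<2.62$ and $\zeta(3)<1.21$.

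\medskip\noindent{\em Step 1: the half-plane $\sigma\ge-1/2$.}
On its boundary, (\ref{e:P}) gives $|\zeta(s)|<0.42|s|$. Put
\[
R(s)=\frac{s(s-1)}{(s+1)(s+2)},\qquad h(s)=\frac{\zeta(s)}{s}R(s).
\]
Then $|R|=1$ on the boundary, and $h$ is holomorphic and of polynomial
growth in the half-plane. The Phragm\'en--Lindel\"of principle gives
$|h|\le0.42$ throughout. By Rouch\'e's theorem on large half-discs,
\[
R(s)-h(s)=\frac{(s-1)(s-\zeta(s))}{(s+1)(s+2)}
\]
has exactly two zeros there. These are the fixed points. One is $\alpha_+$.
The other lies in $(-1/2,0)$, where $\zeta(s)-s$ changes sign.

On that interval, differentiate the Euler--Maclaurin formula
\[
\zeta(s)=\frac1{s-1}+\frac12+\frac{s(s+1)}2\int_1^\infty\{u\}(1-\{u\})u^{-s-2}\,du
\]
and use $0\le\{u\}(1-\{u\})\le1/4$. The result is
\[
0<\zeta'(s)+\frac1{(1-s)^2}\le\frac{2s+1}{8(s+1)}+\frac{|s|}{8(s+1)}=\frac18 .
\]
Hence $-1<\zeta'(\alpha)<0$.

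\medskip
From now on suppose that $\zeta(s)=s$, $|\zeta'(s)|\le1$ and $x>1/2$. Since
$-\re(\zeta'/\zeta)(s)\le1/|s|\le1/x$, differentiating the logarithm of
(\ref{e:P}) in $x$ gives
\begin{equation}\label{e:nr}
b(x)\le\frac1x+L(x)-\frac{\pi\sin\pi x}{2(\cosh\pi t-\cos\pi x)}
\le\frac1x+L(x)+\frac{\pi}{2\sinh\pi t}.
\end{equation}
The last bound is used only for $t>0$.

\medskip\noindent{\em Step 2: $t\ge2$ is impossible.}
Here $\pi/(2\sinh\pi t)<0.006$. If $x\ge8$, then (\ref{e:b}) gives
$b(x)>0.3$, contrary to (\ref{e:nr}). So $x<8$. We have
\[
|\zeta(s)|=|s|\ge2\pi P(\tfrac12),\qquad
\log P(x)-\log P(\tfrac12)\le(x-\tfrac12)b(x).
\]
Inserting these in (\ref{e:P}) and using (\ref{e:nr}), we obtain
\[
\log2\pi\le1-\frac1{2x}+0.05+\Phi(x),\qquad
\Phi(x)=\log\zeta(1+x)+(x-\tfrac12)L(x).
\]
Now $\Phi'=(x-\frac12)L'\le0$, $\Phi(1/2)<0.97$ and $\Phi(2)<0.6$. The
right side is therefore below $1.77$ for $x\le2$, and below $1.65$ for
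$x\ge2$. But $\log2\pi>1.83$.

\medskip\noindent{\em Step 3: $t<2$ and $x\le19$ is impossible.}
We have $P(3/2)=P(1/2)|\frac32+it|/2\pi<P(1/2)$, and $P$ is log-convex. So
for $x\le1$, (\ref{e:P}) gives
$|\zeta(s)|\le\sqrt2\,\zeta(3/2)|s|/2\pi<|s|$.

For $x\ge1$ we use $|\zeta(s)|\le m(x)\cosh(\pi t/2)$, where
\[
m(x)=2(2\pi)^{-1-x}\Gamma(1+x)\zeta(1+x).
\]
This function is log-convex, and $m(2k-1)=|B_{2k}|/2k$ in terms of
Bernoulli numbers. Thus
\[
m(1)=m(13)=\tfrac1{12},\quad m(15)=\tfrac{3617}{8160}<0.45,
\]
\[
m(17)=\tfrac{43867}{14364}<3.06,\quad m(19)=\tfrac{174611}{6600}=26.45\ldots
\]
Since $\cosh\pi<12$, we get $|\zeta(s)|<1$ for $1\le x\le13$ and
$|\zeta(s)|<6$ for $13\le x\le15$. Hence $x>15$, and $b(x)>0.9$ by
(\ref{e:b}). For $t\ge1/2$ the right side of (\ref{e:nr}) is then below
$0.76$. Hence $t<1/2$; this conclusion also holds when $x>19$.

For $15\le x\le18$, log-convexity gives $m(x)<9.1$, so
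$|\zeta(s)|<9.1\cosh(\pi/4)<13$. For $18\le x\le19$ we have
$\sin\pi x\ge0$, and the first inequality in (\ref{e:nr}) gives
$b(x)<0.06$. Both conclusions are impossible.

\medskip\noindent{\em Step 4: $t<1/2$ and $x>19$ is impossible.}
Put
\[
B=-\frac{A'}{A}(s)=\psi(1-s)-\log2\pi+\frac{\zeta'}{\zeta}(1-s).
\]
By (\ref{e:fe}), $A\sin(\pi s/2)=s$ and
$A\cos(\pi s/2)=\frac2\pi(\zeta'(s)+Bs)$. Squaring and adding,
\[
|A(s)|^2\le|s|^2\Bigl(1+\frac4{\pi^2}\bigl(|B|+1/x\bigr)^2\Bigr).
\]
From $|\psi(1-s)-\psi(1+x)|\le t/x$ and
$\log2\pi<\psi(1+x)<\log(1+x)$ we obtain
\[
|B|+\frac1x\le\log\frac{1+x}{2\pi}+0.09\le1.25\,\frac x{19}.
\]
Hence $|A(s)|<25(x/19)^2$.

On the other hand, the product formula for $\Gamma$ gives
$|\Gamma(1-s)|\ge e^{-t^2/2x}\Gamma(1+x)$, and
$|\zeta(1-s)|\ge1/\zeta(1+x)$. So $|A(s)|\ge0.99\,m(x)$. By log-convexity,
\[
m(x)\ge m(19)\bigl(m(19)/m(17)\bigr)^{(x-19)/2}
\ge26.4\cdot2.9^{\,x-19}\ge26.4\,(x/19)^2 .
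\]
This is a contradiction.
\qed

\section{The Julia Set of $\zeta(s)$}

\begin{definition}[Fatou and Julia Sets]
The Fatou set $\F$ consists of the points near which all the iterates are
holomorphic and form a normal family. The Julia set is $J=\C\setminus\F$.
\end{definition}

Thus $1\in J$, and a point $s\ne1$ lies in $\F$ if and only if $\zeta(s)$
does. The set $J$ is the boundary of the basin of $\alpha$, in agreement
with the definition in \cite{W}.

Fix a large $r_0$, and let $G=G_+\cup G_-$, where
\begin{align*}
G_+&=\{|s|\ge r_0,\ \sigma\ge4\log|s|\},\\
G_-&=\{|s|\ge r_0,\ \sigma\le-3,\ \dist(s,2\Z)\ge1/2\}.
\end{align*}
Set $g=\zeta_2$ near $G_+$ and $g=\zeta$ near $G_-$. For $c\in G$, put
$\lambda=\log2$ or $\lambda=-\log|c|$ respectively. If $r_0$ is large
enough, Lemma \ref{l:asy} gives, for $|s-c|\le1/4$,
\begin{equation}\label{e:g}
|g(s)|\ge|c|^2,\qquad
\Bigl|\frac{g'}{g}(s)-\lambda\Bigr|\le\frac{|\lambda|}4,\qquad
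\Bigl|\frac{g'}{g}(c)\Bigr|\ge\frac{\log|g(c)|}{4|c|}.
\end{equation}

\begin{lemma}[Points of the Julia Set]\label{l:ray}
If the $g$-orbit of $s$ stays in $G$, then $s\in J$. Moreover
$[1,\infty)\subset J$.
\end{lemma}

\Proof
Write the orbit as $s_n=\zeta_{k_n}(s)$, and put
$Q_n=|\zeta_{k_n}'(s)|/(|s_n|\log|s_n|)$. By (\ref{e:g}), $s_n\to\infty$ and
$Q_{n+1}\ge\frac14Q_n\log|s_n|$. Hence $Q_n\to\infty$.

If $s\in\F$, then $\zeta_{k_n}\to\infty$ uniformly on a disc of some radius
$\rho$ about $s$. The functions $\log|\zeta_{k_n}|$ are then eventually
positive and harmonic there, and Harnack's inequality gives $Q_n\le2/\rho$.
So $s\in J$.

This applies to all large real $s$. By Lemma \ref{l:real} and invariance,
$J$ contains $(1,\infty)\setminus\{\alpha_+\}$. Finally, $J$ is closed.
\qed

Thus $\zeta$ omits the whole ray $[1,\infty)$ on $\F$. This controls $\F$
even in the critical strip, where no expansion is available. Paths below
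are piecewise smooth.

\begin{lemma}[Vertical Extent]\label{l:vert}
On any path in $\F\cap\{\sigma>-4,\ |s|\le R\}$, where $R\ge2$, the
imaginary part ranges over an interval of length $O(\log R)$.
\end{lemma}

\Proof
We first recall Backlund's argument \cite[\S9.4]{T}. Let
$f(s)=2^s(\zeta(s)-1)$, and choose $\sigma_0>1$ with $|f-1|<1/2$ for
$\sigma\ge\sigma_0$. For $T$ beyond a constant $T_0$, the function
$\frac12(f(z+iT)+f(z-iT))$ is bounded by a fixed power of $T$ on
$|z-\sigma_0|\le2(\sigma_0+4)$, and it exceeds $1/2$ at $\sigma_0$. By
Jensen's formula, $\re f(\sigma+iT)$ has $O(\log T)$ zeros with
$\sigma\ge-4$. So if $\zeta\ne1$ on the line $t=T$, then $\arg(\zeta-1)$
changes by $O(\log T)$ between any two points of that line with
$\sigma\ge-4$.

By symmetry, it suffices to bound $T_2-T_1$ when the path attains heights
$T_0\le T_1<T_2\le R$. After moving these slightly inwards, we may assume
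that $\zeta\ne1$ on both lines. There is a simple polygonal arc in
$\F\cap\{\sigma>-4\}$ which joins the two lines and otherwise lies between
them. Close it to a Jordan curve with two horizontal segments and a
vertical segment far to its right.

Traverse this curve anticlockwise. The change of $\arg(\zeta-1)$ is
\begin{itemize}
\item $-(T_2-T_1)\log2+O(1)$ on the vertical segment;
\item $O(\log R)$ on the horizontal segments;
\item less than $2\pi$ in modulus on the arc, where $\zeta-1$ omits
$[0,\infty)$.
\end{itemize}
No pole is enclosed, so the total is non-negative. Hence
$T_2-T_1=O(\log R)$.
\qed

\begin{theorem}[Connectedness of the Julia Set]\label{t:top}
The Julia set of $\zeta$ is a connected subset of $\C$. Every component $U$
of $\F$ is simply connected and bounded, and for an absolute constant $C$,
\[
\diam U\le C\log(2+\dist(0,U)).
\]
The diameters of the components have no common upper bound.
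\end{theorem}

\Proof
\noindent{\em Simple connectivity.}
Let $\Gamma\subset\F$ be a Jordan curve with interior $D$. We claim that
every $\zeta_n$ is holomorphic on $\overline D$ and omits $[1,\infty)$
there. This holds for the identity $\zeta_0$, since the ray is unbounded
and misses $\Gamma$. If it holds for $\zeta_n$, then $\zeta_{n+1}$ is
holomorphic on $\overline D$. The curve $\zeta_{n+1}(\Gamma)$ misses the
ray, so it has winding number zero about each point of the ray. The argument
principle completes the induction. By Montel's theorem, $D\subset\F$.

\medskip\noindent{\em Boundedness.}
Fix a large $r_1$. A {\em crossing} is a path in $\F$ joining $|s|=r$ to
$|s|=2r$ for some $r\ge r_1$. We shall show that there is none. Consider two
properties of a path $\gamma\subset\F$:
\begin{itemize}
\item[(A)] $\gamma$ contains a point $s_0$ with $\re s_0\le-4$ and
$|s_0|\ge r_1$, and a point at distance at least $2$ from $s_0$;
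\item[(B)] $\gamma$ contains points with real parts $x$ and $x+3$, for some
$x\ge2\log r_1$.
\end{itemize}

Every crossing has one of these properties. Indeed, take a subpath that
crosses $r\le|s|\le2r$ and stays inside this annulus. If (A) fails, the
subpath lies in $\sigma>-4$. Its vertical extent is then $O(\log r)$ by
Lemma \ref{l:vert}, so its horizontal extent is at least $r/2$. This gives
(B).

Next, either property implies that $\zeta(\gamma)$ or $\zeta_2(\gamma)$
joins $|w|=\rho$ to $|w|=4\rho$ for some $\rho\ge r_1$. For (B) this follows
from $\zeta_2(s)\sim2^s$. For (A), choose $s_1\in\gamma$ with
$|s_1-s_0|\le1$ and $\dist(s_1,2\Z)\ge1/2$. Follow $\gamma$ from $s_1$ to the
first point $s_2$ with $|s_2-s_1|=1/4$. On the disc $|s-s_1|\le1/4$, Lemma
\ref{l:asy} gives $|\zeta|\ge r_1$ and, for a holomorphic branch of the
logarithm,
\[
|\log\zeta(s_2)-\log\zeta(s_1)|\ge\tfrac15\log|s_1|.
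\]
The imaginary part of this difference is less than $2\pi$ in modulus,
because the image of the subpath misses the positive real axis. So its real
part exceeds $\log4$ in modulus when $r_1$ is large.

Now measure paths in the hyperbolic metrics of the components of $\F$.
Since $\F\subset\C\setminus[1,\infty)$, Koebe's theorem shows that the
density is at least $1/(2|s-1|)$. If crossings exist, the infimum $\ell$ of
their lengths therefore satisfies $\frac12\log\frac32\le\ell<\infty$. But the
image of any crossing under $\zeta$ or $\zeta_2$ contains two successive
crossings, and these maps do not increase hyperbolic length. Thus
$\ell\ge2\ell$, which is absurd. So there are no crossings, and no path in
$\F$ has property (A) or (B).

Let $d=\dist(0,U)$. If $d<r_1$, then $U\subset\{|s|\le2r_1\}$. Otherwise
$U\subset\{|s|\le2d\}$. In that case, if $U$ meets $\sigma\le-4$, then
$\diam U\le4$ because (A) fails. If it does not, its horizontal extent is at
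most $2\log r_1+7$ because (B) fails, and its vertical extent is $O(\log d)$
by Lemma \ref{l:vert}.

\medskip\noindent{\em Connectedness.}
Suppose that $J$ is the disjoint union of non-empty closed sets $J_1,J_2$.
Each component $U$ is bounded and simply connected, so $\partial U$ is
connected and lies in one $J_i$. Let $E_i$ be the union of $J_i$ and the
components whose boundaries lie in $J_i$. Then $E_1,E_2$ partition $\C$.

Both sets are open. Indeed, take a disc centred at $z\in J_1$ which misses
$J_2$. If it contained a point of a component $U\subset E_2$, the segment
from that point to $z$ would meet $\partial U\subset J_2$. So the disc lies
in $E_1$, and the same argument applies to $J_2$. This contradicts the
connectedness of $\C$.

\medskip\noindent{\em Large components.}
Apply Theorem \ref{t:vor} to the constant $\alpha$ on a vertical segment in
$\sigma=3/4$. Some translate of the segment is mapped into the basin of
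$\alpha$, and so lies in $\F$. The length of the segment is arbitrary.
\qed

We turn to area. For a Borel set $X\subset\C$, put
\[
\delta_X(r)=\sup_{\rho\ge r}\int_{X\cap\{\rho\le|w|\le e\rho\}}\frac{d\area(w)}{|w|^2}.
\]
The first use of the next lemma adapts McMullen's method for the sine
family \cite{Mc}. The feature that an asymptotic value (here $1$) lands on a
pole was studied for other functions by Skorulski \cite{Sk}.

\begin{lemma}[Area of Preimages]\label{l:pull}\quad\\
{\rm(i)} Let $h$ be holomorphic on a disc $D$ of radius at most $1/4$, with
$|h|\ge r>0$ and $|h'/h-\lambda|\le|\lambda|/2$, where $\lambda$ is a
constant with $|\lambda|\ge1/2$. Then
$\area(D\cap h^{-1}(X))\ll\delta_X(r)$, with an absolute implied constant.\\
{\rm(ii)} For $r\ge r_0$ we have $\delta_\F(r)\ll r^{-1/2}$.
\end{lemma}

\Proof
(i) The function $\log h$ is injective on $D$, and its Jacobian is at least
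$|\lambda|^2/4$. Its image has diameter at most $|\lambda|$ and lies in
$\re z\ge\log r$. Cover the image by $O(|\lambda|^2)$ rectangles of width $1$
and height $2\pi$ in that half-plane. Each meets $\exp^{-1}(X)$ in area at
most $\delta_X(r)$, and (i) follows.

(ii) Let $X_0=\C\setminus G$ and $X_{n+1}=\{s\in G:g(s)\in X_n\}$. By Lemma
\ref{l:ray}, $\F\subset\bigcup_nX_n$. From the definition of $G$,
\[
\delta_{X_0}(r)\ll r^{-1}\log r\ll r^{-1/2}.
\]
Cover $G\cap\{\rho\le|s|\le e\rho\}$ by $O(\rho^2)$ discs of radius $1/4$
centred in that set. By (\ref{e:g}) and (i), there is a constant $C_1$ with
$\delta_{X_{n+1}}(r)\le C_1\delta_{X_n}(r^2)$. Hence
\[
\delta_\F(r)\ll\sum_{n\ge0}C_1^n\,r^{-2^{n}/2}\ll r^{-1/2}.
\]
\qed

Let $Z(s)=\prod_p(1-\omega_pp^{-s})^{-1}$, where $p$ runs over the primes and
the $\omega_p$ are independent and uniform on the unit circle.

\begin{theorem}[Area of the Fatou and Julia Sets]\label{t:area}
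As $r\to\infty$,
\[
\area(\F\cap\{|s|\le r\})\sim\kappa r,\qquad
\kappa=2\int_{1/2}^\infty\mathbb P\bigl(Z(\sigma)\in\F\bigr)\,d\sigma\in(0,\infty).
\]
In particular $J$ has density one in the plane and Hausdorff dimension $2$.
It has positive area in every open set that meets it.
\end{theorem}

\Proof
Fix a small $\eps>0$ and a large $W$. We discard the $\eps$-neighbourhoods
of the lines $\sigma=0,\frac12,1$ and the $2\eps$-neighbourhoods of the
trivial zeros. Their area in $|s|\le r$ is $O(\eps r)$. The rest falls into
four regions.

\medskip\noindent{\em The region $\sigma\ge W$.}
Apply Lemmas \ref{l:asy} and \ref{l:pull} to $h=\zeta_2$ on a disc of radius
$1/4$ whose centre has real part $x\ge W$. The disc meets $\F$ in area
$O(2^{-x/2})$. The region therefore contributes $O(2^{-W/2}r)$.

\medskip\noindent{\em The region $\sigma\le-3$.}
On a disc of radius $\eps$ about a remaining point $c$, we have
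$|\zeta|\ge|c|^3$ once $|c|$ is large in terms of $\eps$. The same lemmas,
with $h=\zeta$, show that the disc meets $\F$ in area $O(|c|^{-3/2})$. The
region contributes $O_\eps(r^{1/2})$.

\medskip
For the other two regions, let $I$ be one of the four intervals of $\sigma$
that remain in $[-3,W]$, and let $K=I+i[0,1]$. By symmetry and Fubini's
theorem, the strip over $I$ contributes
\begin{equation}\label{e:avg}
2\int_0^r\area\bigl(\F\cap(K+i\tau)\bigr)\,d\tau+O_W(1).
\end{equation}

\noindent{\em The region $-3\le\sigma\le\frac12-\eps$.}
Let $K'$ be the closed $\eps/2$-neighbourhood of $K$, and write
$\zeta(s)=\chi(s)\zeta(1-s)$. For $s\in K'$ and large $\tau$, Stirling's
formula gives
\[
|\chi(s+i\tau)|\gg\tau^{\eps/2},\qquad
\frac{\chi'}{\chi}(s+i\tau)=-\log\tau+O(1).
\]
Let $\eta>0$. Since $Z$ is almost surely zero-free, Theorem \ref{t:bag} and
complex conjugation provide an $N$ such that
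\[
|\zeta(1-s-i\tau)|>1/N,\qquad|\zeta'(1-s-i\tau)|<N\qquad(s\in K')
\]
for all $\tau$ outside a set of upper density at most $\eta$. For large
$\tau$ satisfying these bounds, Lemma \ref{l:pull} applies to $\zeta$, with
$\lambda=-\log\tau$, on discs of radius $\eps/2$ centred in $K+i\tau$. It
bounds the integrand in (\ref{e:avg}) by $O_{\eps,N}(\tau^{-\eps/4})$. As
$\eta$ is arbitrary, this region contributes $o(r)$.

\medskip\noindent{\em The region $\frac12+\eps\le\sigma\le W$.}
By invariance of $\F$, the integrand in (\ref{e:avg}) equals
$\Psi(\zeta(\cdot+i\tau))$, where
\[
\Psi(h)=\area\{s\in K:h(s)\in\F\}.
\]
The functional $\Psi$ is bounded and lower semicontinuous. By Lemma
\ref{l:cont}, it is almost surely continuous at $Z$. Theorem \ref{t:bag} then
shows that (\ref{e:avg}) is $2r\,\mathbb E\Psi(Z)+o(r)$. Since $Z(\sigma+it)$
and $Z(\sigma)$ have the same law,
\[
\mathbb E\Psi(Z)=\int_I\mathbb P(Z(\sigma)\in\F)\,d\sigma .
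\]

Adding the contributions and letting $\eps\to0$, we find
\[
\limsup_{r\to\infty}\Bigl|\frac{\area(\F\cap\{|s|\le r\})}{r}
-2\int_{1/2}^W\mathbb P(Z(\sigma)\in\F)\,d\sigma\Bigr|\ll2^{-W/2}.
\]
One value of $W$ shows that the area is $O(r)$. Letting $W\to\infty$ then
gives both $\kappa<\infty$ and the limit.

To see that $\kappa>0$, apply Theorem \ref{t:vor} to the constant $\alpha$ on
a rectangle $K$ of the above form in $1/2<\sigma<1$. It gives
$K+i\tau\subset\F$ for a set of $\tau$ of positive lower density.

Finally, let an open set $V$ meet $J$. By the theorems of Montel and Picard,
the forward images of $V\cap J$ cover $J$ with at most two exceptions.
Holomorphic maps send null sets to null sets, so $V\cap J$ is not null.
\qed

\section{The Family $\zeta(s)+a$ and its Mandelbrot Set}

\begin{definition}[Mandelbrot Set]
Let $f_a(s)=\zeta(s)+a$, with iterates $f_a^n$. Following \cite{W}, let
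$M(s_0)$ be the set of $a$ for which $f_a^n(s_0)$ does not tend to infinity.
\end{definition}

King \cite{K} located superattracting parameters numerically, and observed
that many critical points influence a single Julia set. We show that
generically there are infinitely many attracting cycles at once. The category
argument is the one used by Newhouse \cite{N} for surface diffeomorphisms.

\begin{theorem}[Infinitely Many Attracting Cycles]\label{t:new}
There is a dense $G_\delta$ set of $a\in\C$ for which $f_a$ has infinitely
many attracting cycles of each exact period $p\ge2$.
\end{theorem}

\Proof
For $v\ne0$, apply Theorem \ref{t:vor} on a small disc about $3/4$ to
$v+(s-3/4)$ and to $v+(s-3/4)^2$. Hurwitz's theorem shows that $\zeta$ takes
the value $v$ at arbitrarily large points, and that there are critical points
$c_k\to\infty$ with $\zeta(c_k)\to v$. Both statements also hold for $v=0$:
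the first by the trivial zeros, the second by a diagonal argument.

Let $O_{p,H}$ be the set of $a$ for which $f_a$ has an attracting cycle of
exact period $p$ containing a point of modulus greater than $H$. This set is
open. By Baire's theorem, it suffices to prove that it is dense.

Fix $a_0$. Choose $w$ with $f_{a_0}^{p-2}(w)=1$, put $v=w-a_0$, and take
$c_k$ as above. Near $a_0$, the holomorphic functions
\[
E_k(a)=f_a^{p-2}(\zeta(c_k)+a)
\]
converge uniformly to $E(a)=f_a^{p-2}(v+a)$, and $E(a_0)=1$.

The function $E$ is not constant. Indeed, by induction on $n$, the function
$a\mapsto f_a^n(v+a)$ is holomorphic off a closed countable set, and equals
$a+O(1)$ as $\re a\to+\infty$. The complement of such a set is connected. So
the function is non-constant, and takes the value $1$ only on a discrete
subset of its domain. This also provides the inductive step.

Since $\zeta$ has a pole at $1$, the function $1/f_a(E(a))$ is holomorphic
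near $a_0$ and has an isolated zero there. It is the uniform limit of
$1/f_a(E_k(a))-1/c_k$. Hurwitz's theorem gives $a_k\to a_0$ with
$f_{a_k}^p(c_k)=c_k$. The cycle contains a critical point, so it is
attracting. The $p-1$ intermediate points stay bounded while $c_k\to\infty$,
so the exact period is $p$. Thus $a_k\in O_{p,H}$ for large $k$.
\qed

Conjecture 1 of \cite{W} asserts that $f_a$ has at most one fixed point. In
its context this means an attracting fixed point, and we disprove that weaker
assertion. Conjecture 2 asserts that, when $s_0$ is a zero of $\zeta$ and
$a\in M(s_0)$, the orbit of $s_0$ tends to a fixed point or a cycle. The
Julia--Fatou assumption of \cite{W} is that $a\in M(0)$ exactly when $f_a$
has a connected Julia set.

\begin{theorem}[Three Counterexamples]\label{t:conj}\quad\\
{\rm(i)} For every $N$, there is a non-empty open set of $a$ for which $f_a$
has at least $N$ attracting fixed points.\\
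{\rm(ii)} For uncountably many $a$, the $f_a$-orbit of every zero of $\zeta$
is bounded and tends to no fixed point or cycle.\\
{\rm(iii)} If $\re a$ is large, then $a\in M(0)$, but the Julia set of $f_a$
is disconnected.
\end{theorem}

\Proof
(i) By interpolation, choose a polynomial $Q$ with $N$ fixed critical points
in $|z-3/4|<1/5$. Choose $b$ with $Q-b\ne0$ on the closed disc. For
$a=b+i\tau$ we have
\[
f_a(z+i\tau)-i\tau=\zeta(z+i\tau)+b .
\]
By Theorem \ref{t:vor}, a suitable $\tau$ makes this as close to $Q$ on the
disc as we wish. Attracting fixed points persist under small perturbations.

(ii) Let $k$ be large. Let $D_0,D_1$ be the closed discs of radius $1/4$ about
$-2k$ and $-2k-2$, and let $D$ be the closed disc of radius $3/2$ about
$-2k-1$. By Lemma \ref{l:asy}, $|\zeta|>3$ on $\partial D_j$. For $a,y\in D$,
Rouch\'e's theorem therefore gives a unique solution $\phi_j^a(y)\in D_j$ of
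$f_a(s)=y$, and it is continuous in $(a,y)$.

Given $j_0,j_1,\ldots\in\{0,1\}$, the map
\[
a\mapsto\phi_{j_0}^a\circ\cdots\circ\phi_{j_n}^a(-2k)
\]
sends $D$ into itself, so it has a fixed point $a_n$. Any limit point $a$ of
$(a_n)$ satisfies $f_a^n(a)\in D_{j_n}$ for all $n$. Every zero of $\zeta$ is
mapped to $a$ by $f_a$, and so has a bounded orbit. If this orbit tended to a
cycle, $(j_n)$ would be eventually periodic. Uncountably many sequences are
not, and different sequences give different $a$.

(iii) If $\re a$ is large, then $f_a$ maps $H=\{\sigma>3\}$ into a bounded
subset of $H$, as was noticed in \cite{K}. It also maps $0$ and the circle
$|s-1|=1/2$ into $H$. So $a\in M(0)$, and the circle lies in the Fatou set of
$f_a$. The circle separates the pole $1$ from its large preimages, and all of
these points lie in the Julia set.
\qed

\bigskip\noindent{\bf\Large Appendix}
\appendix

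\section{Value Distribution and Further Questions}

\subsection{Shifts of the Riemann zeta function}

The first theorem is due to Voronin \cite{V} for discs. For both statements
in the form below, see \cite{Ba} and \cite[Chapters 5, 6]{L}. For $\sigma>1$,
the second is a direct consequence of the Kronecker--Weyl theorem.

\begin{theorem}[Voronin, Bagchi]\label{t:vor}
Let $K\subset\{1/2<\sigma<1\}$ be compact with connected complement. Let $h$
be continuous and zero-free on $K$, and holomorphic in its interior. For each
$\eta>0$, the set of $\tau>0$ with $\max_K|\zeta(s+i\tau)-h(s)|<\eta$ has
positive lower density.
\end{theorem}

\begin{theorem}[Bagchi]\label{t:bag}
Almost surely, $Z$ is holomorphic, zero-free and non-constant on
$\sigma>1/2$. Let $V$ be an open rectangle with closure in $1/2<\sigma<1$ or
in $\sigma>1$, and let $\tau$ be uniform on $[0,T]$. As $T\to\infty$, the
function $\zeta(\cdot+i\tau)$ converges in law to $Z$ in the space of
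holomorphic functions on $V$ with locally uniform convergence.
\end{theorem}

The boundary of $\F$ has positive area, so the continuity used in Theorem
\ref{t:area} needs proof.

\begin{lemma}[Continuity of Area]\label{l:cont}
Let $X\subset\C$ be a Borel set, and let $K$ be a compact subset of a domain
$V$. If holomorphic functions $h_n$ converge locally uniformly on $V$ to a
non-constant $h$, then
$\area(K\cap h_n^{-1}(X))\to\area(K\cap h^{-1}(X))$.
\end{lemma}

\Proof
Remove from $K$ open discs of total area less than $\eta$ about the zeros of
$h'$, and call the remainder $K_\eta$. Cover $K_\eta$ by finitely many discs
on which $h$, and $h_n$ for large $n$, are injective with derivatives bounded
away from zero. For non-negative measurable $u$, a change of variables gives
\[
\int_{K_\eta}u\circ h_n\le C_\eta\int u,
\]
and likewise for $h$. Now approximate the indicator of $X$ in $L^1$ by
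continuous functions, on a disc containing all the sets $h_n(K)$ and $h(K)$.
For continuous functions the integrals converge. This proves the assertion on
$K_\eta$, and $\eta$ is arbitrary.
\qed

\subsection{Open Problems}

\begin{enumerate}
\item Is $\F$ equal to the basin of $\alpha$? Theorems \ref{t:fix} and
\ref{t:top} exclude other non-repelling fixed points, Baker domains and
Herman rings. They leave open non-repelling cycles of higher period and
wandering domains.
\item Does $f_a$ have only finitely many attracting cycles for almost every
$a$?
\end{enumerate}

\end{document}
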